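\documentclass[10pt,reqno]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\til}{\widetilde}
\newcommand{\ceq}{\coloneqq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the reduction formula for multiple $\wp$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short, self-contained proof of the formula of Kanno and Kina that reduces a multiple $\wp$-function to single $\wp$-functions and multiple Eisenstein series. We read the formula off from the Laurent expansion at the origin, which we compute on finite sums. The shuffle antipode relation appears as the vanishing of the residue.
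\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simple proof of the main theorem of Kanno--Kina \cite{KK} on \emph{multiple $\wp$-functions}. Fix $\tau$ in the upper half-plane, and order the lattice $L_\tau\ceq\Z\tau+\Z$ lexicographically: $m\tau+n\prec m'\tau+n'$ means that $m<m'$, or that $m=m'$ and $n<n'$. By an \emph{index} we mean a tuple $\bk=(k_1,\dots,k_r)$ of integers $k_j\ge2$, and we write $k\ceq k_1+\cdots+k_r$ for its \emph{weight}. For the box $B\ceq\{m\tau+n\in L_\tau : |m|<M,\ |n|<N\}$, consider the finite sums
\[
\wp^B_{\bk}(z)\ceq\sum_{\substack{w_1,\dots,w_r\in B\\ w_1\prec\dots\prec w_r}}\frac{1}{(z-w_1)^{k_1}\cdots(z-w_r)^{k_r}},
\qquad
\til G^B_{\bk}\ceq\sum_{\substack{w_1,\dots,w_r\in B\\ 0\prec w_1\prec\dots\prec w_r}}\frac{1}{w_1^{k_1}\cdots w_r^{k_r}},
\]
both equal to $1$ if $r=0$. The multiple $\wp$-function and the \emph{multiple Eisenstein series} are their limits
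\begin{equation}\label{eq:def}
\wp_{\bk}(z)\ceq\lim_{M\to\infty}\lim_{N\to\infty}\wp^B_{\bk}(z),
\qquad
\til G_{\bk}\ceq\lim_{M\to\infty}\lim_{N\to\infty}\til G^B_{\bk}.
\end{equation}
The classical Eisenstein series of weight $n\ge2$, summed in the same order, is $G_n=(1+(-1)^n)\til G_n$.

Multiple Eisenstein series go back to Gangl--Kaneko--Zagier \cite{GKZ}. Their Fourier expansions, studied for general $r$ by Bachmann--Tasaka \cite{BT}, involve the \emph{multitangent functions}
\[
\Psi_{k_1,\dots,k_r}(z)\ceq\sum_{\substack{n_1,\dots,n_r\in\Z\\ n_1<\dots<n_r}}\frac{1}{(z+n_1)^{k_1}\cdots(z+n_r)^{k_r}}.
\]
Bouillot \cite{Bouillot} reduced these to the functions $\Psi_n$, with coefficients built from the multiple zeta values $\zeta(k_1,\dots,k_r)\ceq\sum_{0<n_1<\dots<n_r}n_1^{-k_1}\cdots n_r^{-k_r}$. Kanno--Kina found the following elliptic counterpart. As in their paper, $\binom{a}{b}=0$ for $a<b$, so only terms with $n_j\ge k_j$ for all $j\ne i$ occur.

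\begin{thm}[{\cite[Theorem 1.1]{KK}}]\label{thm:main}
For $r\ge1$, integers $k_1,\dots,k_r\ge2$ with sum $k$, and $z\in\C\setminus L_\tau$, we have
\begin{align*}
\wp_{k_1,\dots,k_r}(z)
={}&\sum_{i=1}^{r}\sum_{\substack{n_1,\dots,n_r\geq 2\\n_1+\cdots+n_r=k}}(-1)^{k_i+n_{i}+\cdots+n_r}\prod_{j\neq i}\binom{n_j-1}{k_j-1}
\til{G}_{n_{i-1},\dots,n_1}\til{G}_{n_{i+1},\dots,n_r}\bigl(\wp_{n_i}(z)-G_{n_i}\bigr)\\
&+\sum_{i=1}^{r}\sum_{\substack{n_1,\dots,n_r\geq 0\\n_1+\cdots+n_r=k\\n_i=0}}(-1)^{k_i+n_{i+1}+\cdots+n_r}\prod_{j\neq i}\binom{n_j-1}{k_j-1}
\til{G}_{n_{i-1},\dots,n_1}\til{G}_{n_{i+1},\dots,n_r}\\
&+\sum_{i=0}^{r}(-1)^{k_{i+1}+\cdots+k_r}\til{G}_{k_{i},\dots,k_1}\til{G}_{k_{i+1},\dots,k_r}.
\end{align*}
\end{thm}

The proof in \cite{KK}, which is the only earlier one we know, goes through a generating function in $r$ auxiliary variables $x_1,\dots,x_r$. It first establishes convergence, Taylor expansions and periodicity for multivariable versions of $\wp_{\bk}$ \cite[Lemmas 2.2--2.5]{KK}. The generating function has double poles at $z=x_1,\dots,x_r$, and is decomposed using the Weierstrass $\zeta$-function and the Legendre relation \cite[Theorem 4.1]{KK}. The resulting series in the differences $x_i-x_j$ are then re-expanded, and their coefficients are collected \cite[Theorem 4.4]{KK}.

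Our observation is that it is simpler not to separate the poles. The function $\wp_{\bk}$ has at most one pole modulo $L_\tau$, and the coefficients in Theorem~\ref{thm:main} are, term by term, what the binomial series gives for the principal part and the constant term there. The auxiliary variables, the Weierstrass $\zeta$-function, the Legendre relation and the re-expansion all become unnecessary. Moreover, a single elementary estimate yields both convergence and periodicity. Apart from basic complex analysis, we use only Euler's formula $\Psi_2(z)=\pi^2/\sin^2\pi z$.

The individual tools are not new. Summation along the rows of the lattice comes from \cite{GKZ,BT}, and is used to prove periodicity in \cite[Lemma 2.5]{KK}. Splitting an ordered sum at the origin is Bouillot's trifactorization \cite{Bouillot}, whose lattice version is \cite[Lemma 2.3]{KK}. For multitangent functions, the resulting Laurent expansion was used by Hirose \cite{Hirose} and by Li \cite[Section 3]{Li}. Li also starts from finite truncations, but proves the reduction by partial fractions. In \cite[Corollary 4.5]{KK}, the Laurent expansion of $\wp_{\bk}$ is used after the theorem has been proved, to derive relations. Our final step is the classical determination of an elliptic function from its principal parts (see \cite[Chapter 1]{Lang}).

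The paper is organized in two further sections. In Section~\ref{sec:analytic}, we prove convergence and periodicity. In Section~\ref{sec:formula}, we compute the Laurent expansion and deduce Theorem~\ref{thm:main}.

\section{Convergence and periodicity of multiple $\wp$-functions}\label{sec:analytic}

In this section, we show that the series in \eqref{eq:def} converge absolutely once each row $m\tau+\Z$ has been summed. We first estimate the sum over one row.

\begin{lem}\label{lem:row}
For a non-empty index $\bl=(l_1,\dots,l_s)$, the series $\Psi_{\bl}(z)$ converges absolutely and locally uniformly on $\C\setminus\Z$, and has period $1$. If $y\ceq|\operatorname{Im}z|\ge1$, then $|\Psi_{\bl}(z)|\le 6^sy^{-2}$.
\end{lem}

\begin{proof}
The series is dominated by $\prod_{j=1}^s\sum_{n\in\Z}|z+n|^{-l_j}$. This gives the convergence, and shifting all the summation variables gives the periodicity. For $y\ge1$ and $l\ge2$, comparison with an integral shows that
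\[
\sum_{n\in\Z}\frac1{|z+n|^{l}}
\le y^{2-l}\sum_{n\in\Z}\frac1{|z+n|^{2}}
\le y^{2-l}\left(\frac2{y^2}+\int_{-\infty}^{\infty}\frac{dt}{t^2+y^2}\right)
\le\frac{6}{y^{l-1}}.
\]
This proves the bound when $\sum_j(l_j-1)\ge2$, that is, when $\bl\ne(2)$. For $\bl=(2)$, it follows from Euler's formula and $|\sin\pi z|\ge\sinh\pi y\ge\pi y$.
\end{proof}

\begin{prop}\label{prop:conv}
Both limits in \eqref{eq:def} exist. For $\wp_{\bk}$, the inner and the outer limit are uniform on compact subsets of $\C\setminus L_\tau$, and $\wp_{\bk}$ is an $L_\tau$-periodic holomorphic function on $\C\setminus L_\tau$.
\end{prop}

\begin{proof}
Let $K\subset\C\setminus L_\tau$ be compact. In a chain $w_1\prec\dots\prec w_r$, the points lying in one row are consecutive. Grouping them and using Lemma~\ref{lem:row}, we obtain, uniformly on $K$,
\begin{equation}\label{eq:rows}
\lim_{N\to\infty}\wp^B_{\bk}(z)=(-1)^k\sum_{\bk=(\bl_1,\dots,\bl_h)}\ \sum_{-M<m_1<\dots<m_h<M}\Psi_{\bl_1}(m_1\tau-z)\cdots\Psi_{\bl_h}(m_h\tau-z),
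\end{equation}
where the outer sum runs over the finitely many ways of cutting $\bk$ into non-empty blocks. By the same lemma, $\sup_{z\in K}|\Psi_{\bl}(m\tau-z)|$ is finite for each $m$ and is $O(m^{-2})$ as $|m|\to\infty$, so it is summable over $m\in\Z$. Hence \eqref{eq:rows} converges absolutely and uniformly on $K$ as $M\to\infty$, and the limit is holomorphic. In the limiting series, $z\mapsto z+1$ fixes every factor and $z\mapsto z+\tau$ only shifts all of $m_1,\dots,m_h$ by one. This proves the periodicity.

The same grouping gives
\[
\lim_{N\to\infty}\til G^B_{\bk}=\sum_{\bk=(\bl_0,\bl_1,\dots,\bl_h)}\zeta(\bl_0)\sum_{0<m_1<\dots<m_h<M}\Psi_{\bl_1}(m_1\tau)\cdots\Psi_{\bl_h}(m_h\tau),
\]
where $h\ge0$, the block $\bl_0$ from the row $m=0$ may be empty, and $\zeta(\emptyset)=1$. This converges as $M\to\infty$ by the same bound.
\end{proof}

\section{Explicit formula for the reduction to single $\wp$-functions}\label{sec:formula}

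In this section, we prove Theorem~\ref{thm:main}. Fix a non-empty index $\bk$, and name the coefficients in that theorem by setting
\begin{align*}
c_n&\ceq\sum_{i=1}^{r}\sum_{\substack{n_1+\cdots+n_r=k\\ n_i=n,\ n_j\ge k_j\,(j\ne i)}}(-1)^{k_i+n_{i}+\cdots+n_r}\prod_{j\neq i}\binom{n_j-1}{k_j-1}
\til{G}_{n_{i-1},\dots,n_1}\til{G}_{n_{i+1},\dots,n_r}\qquad(n\ge0),\\
b&\ceq\sum_{i=0}^{r}(-1)^{k_{i+1}+\cdots+k_r}\til{G}_{k_{i},\dots,k_1}\til{G}_{k_{i+1},\dots,k_r}.
\end{align*}
These sums are finite, and the first is empty for $n>\max_jk_j$. We write $c_n^B$ and $b^B$ for the same expressions with $\til G^B$ in place of $\til G$.

\begin{lem}\label{lem:laurent}
As $z\to0$, we have $\wp_{\bk}(z)=\sum_{n\ge0}c_nz^{-n}+b+O(z)$.
\end{lem}

\begin{proof}
We first expand the finite sum $\wp_{\bk}^B$. The map $w\mapsto-w$ preserves $B$ and reverses the order, so
\begin{equation}\label{eq:reflect}
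\sum_{\substack{w_1,\dots,w_i\in B\\ w_1\prec\dots\prec w_i\prec0}}\frac1{w_1^{n_1}\cdots w_i^{n_i}}=(-1)^{n_1+\dots+n_i}\,\til G^B_{n_i,\dots,n_1}.
\end{equation}

A chain $w_1\prec\dots\prec w_r$ that avoids $0$ gives a term that is holomorphic at $z=0$, with value $(-1)^kw_1^{-k_1}\cdots w_r^{-k_r}$ there. Sorting these chains by the number $i$ of their points below $0$ and applying \eqref{eq:reflect}, we see that they contribute $b^B+O(z)$.

Every other chain has $w_i=0$ for exactly one $i$. For $j\ne i$, we insert the binomial series
\[
\frac1{(z-w_j)^{k_j}}=(-1)^{k_j}\sum_{n_j\ge k_j}\binom{n_j-1}{k_j-1}\frac{z^{n_j-k_j}}{w_j^{n_j}}.
\]
By \eqref{eq:reflect}, the chains with $w_i=0$ then contribute
\[
z^{-k_i}\sum_{n_j\ge k_j\,(j\ne i)}(-1)^{k-k_i+n_1+\dots+n_{i-1}}\,\til{G}^B_{n_{i-1},\dots,n_1}\til{G}^B_{n_{i+1},\dots,n_r}\prod_{j\ne i}\binom{n_j-1}{k_j-1}z^{n_j-k_j}.
\]
Define $n_i\in\Z$ by $n_1+\dots+n_r=k$. Then the total power of $z$ is $z^{-n_i}$ and the sign is $(-1)^{k_i+n_i+\dots+n_r}$. Summing over $i$ and adding the chains that avoid $0$, we get
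\[
\wp^B_{\bk}(z)=\sum_{n\ge0}c^B_nz^{-n}+b^B+O(z).
\]

Now fix $\rho>0$ smaller than $|w|$ for all $w\in L_\tau\setminus\{0\}$. The last expansion says that
\[
\frac1{2\pi\sqrt{-1}}\oint_{|z|=\rho}\wp^B_{\bk}(z)\,z^{n-1}\,dz=c_n^B+\delta_{n,0}\,b^B\qquad(n\ge0).
\]
By Proposition~\ref{prop:conv}, we may let $N\to\infty$ and then $M\to\infty$ on both sides. Thus the Laurent coefficient of $z^{-n}$ in $\wp_{\bk}$ is $c_n+\delta_{n,0}\,b$ for every $n\ge0$.
\end{proof}

The three lines in Theorem~\ref{thm:main} are exactly the three terms on the right-hand side below.

\begin{thm}[Restatement of Theorem~\ref{thm:main}]
We have
\[
\wp_{\bk}(z)=\sum_{n\ge2}c_n\bigl(\wp_n(z)-G_n\bigr)+c_0+b.
\]
\end{thm}

\begin{proof}
For the index $(n)$, Lemma~\ref{lem:laurent} reads $\wp_n(z)=z^{-n}+G_n+O(z)$. Together with the same lemma for $\bk$, this gives
\[
F(z)\ceq\wp_{\bk}(z)-\sum_{n\ge2}c_n\bigl(\wp_n(z)-G_n\bigr)=\frac{c_1}{z}+c_0+b+O(z).
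\]
By Proposition~\ref{prop:conv}, $F$ is $L_\tau$-periodic and holomorphic outside $L_\tau$. Its integral around the period parallelogram centered at $0$ vanishes, because opposite sides cancel, so $c_1=0$. Hence $F$ extends to a bounded entire function, and by Liouville's theorem it equals its value $c_0+b$ at the origin.
\end{proof}

The identity $c_1=0$ obtained in this proof is the shuffle antipode relation among multiple Eisenstein series \cite[Corollary 4.3]{KK} (see also \cite{BT}).

\begin{example}
For $\bk=(2,3)$, we have
\[
c_3=\til G_2,\qquad c_2=-\til G_3-2\til G_3,\qquad c_1=-3\til G_4+3\til G_4,\qquad c_0=-6\til G_5-4\til G_5,
\]
and $b=-\til G_{2,3}-\til G_2\til G_3+\til G_{3,2}$. Using $\til G_2\til G_3=\til G_{2,3}+\til G_{3,2}+\til G_5$, we obtain
\[
\wp_{2,3}=\til G_2\,\wp_3-3\til G_3(\wp_2-G_2)-11\til G_5-2\til G_{2,3}.
\]
Since $\wp_2-G_2$ is the Weierstrass function $\wp$ and $\wp_3=-\wp'/2$, this agrees with the formula in \cite[Section 1]{KK}.
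\end{example}

\end{document}
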